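# A short proof of the Kobayashi–Pevzner inversion and Plancherel theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi and Pevzner proved inversion and Parseval–Plancherel formulas for the Rankin–Cohen transform and the holomorphic Juhl transform. We derive both from one observation: a Gram matrix that is triangular is diagonal. The proof uses no Fourier transform, no orthogonality relations for special polynomials and no Lie algebra computations. Boundedness and covariance of the operators, and the branching laws, are consequences of the argument.

## 1. Statements and earlier work

We prove all five theorems in the table of main results of [KP]. Theorem A below consists of Theorems 2.2, 2.5 and 2.7 of [KP], and Theorem B of Theorems 3.2 and 3.10.

Throughout, $\ell\in\{0,1,2,\dots\}$ and $(x)_k=x(x+1)\cdots(x+k-1)$. For complex numbers or vectors we write
$$[z,u]=\frac{z-\bar u}{2i},\qquad\text{so that}\qquad \overline{[z,u]}=[u,z].$$

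### The Rankin–Cohen transform

Let $\Pi$ be the upper half-plane. For $a>1$, the space $\mathcal H_a=\mathcal O(\Pi)\cap L^2(y^{a-2}dx\,dy)$ has the reproducing kernel [FK, Prop. XIII.1.2]
$$K^a_u(z)=\frac{a-1}{4\pi}\,[z,u]^{-a}. \tag{1}$$
We regard $\mathcal H_a\widehat\otimes\mathcal H_b$ as a space of functions on $\Pi\times\Pi$, with the product kernel.

An element of $\widetilde{SL}(2,\mathbb R)$ gives a Möbius map $\varphi$, its denominator $j(z)=cz+d$, and a branch of $\log j$ on $\Pi$. For $a\in\mathbb C$, the representation $\pi_a$ lets the inverse of this element act on $\mathcal O(\Pi)$ by $g\mapsto j^{-a}\cdot(g\circ\varphi)$. It is unitary on $\mathcal H_a$ when $a>1$.

Put $A=a+\ell$, $B=b+\ell$ and $\nu=A+B$. The Rankin–Cohen operator and the holographic operator are
$$R_\ell f(u)=\sum_{k=0}^{\ell}(-1)^k\frac{(a+\ell-k)_k\,(b+k)_{\ell-k}}{k!\,(\ell-k)!}\,(\partial_z^{\ell-k}\partial_w^kf)(u,u),$$
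$$\Psi_\ell g(z,w)=\frac{(z-w)^\ell}{\ell!}\int_0^1 g\big(tz+(1-t)w\big)\,t^{A-1}(1-t)^{B-1}dt .$$
These are the operators of [KP], with $(\lambda',\lambda'',\lambda''')=(a,b,\nu)$ and $v=1-2t$. Set
$$c_\ell=\frac{\Gamma(A)\Gamma(B)}{(\nu-1)\,\Gamma(\nu-\ell-1)\,\ell!},\qquad r_\ell=\frac{\Gamma(\nu-1)}{4^{\ell+1}\pi\,\Gamma(a-1)\Gamma(b-1)} .$$

**Theorem A.**

1. *If $a,b\in\mathbb C$ and $\operatorname{Re}A,\operatorname{Re}B>0$, then $\Psi_\ell:\mathcal O(\Pi)\to\mathcal O(\Pi\times\Pi)$ intertwines $\pi_\nu$ with $\pi_a\widehat\otimes\pi_b$.*

2. *Let $a,b>1$. For $f\in\mathcal H_a\widehat\otimes\mathcal H_b$ we have $R_\ell f\in\mathcal H_{a+b+2\ell}$ and, with convergence in norm,*
$$f=\sum_\ell\frac{\Psi_\ell R_\ell f}{c_\ell},\qquad \|f\|^2=\sum_\ell\frac{\|R_\ell f\|^2}{r_\ell c_\ell}.$$
*The map $f\mapsto(R_\ell f)_\ell$ is an equivariant unitary onto the Hilbert sum of the spaces $\mathcal H_{a+b+2\ell}$ with weights $1/(r_\ell c_\ell)$. The map $(g_\ell)\mapsto\sum\Psi_\ell g_\ell$ is an equivariant unitary from their Hilbert sum with weights $c_\ell/r_\ell$ onto $\mathcal H_a\widehat\otimes\mathcal H_b$. Moreover $R_\ell^*=r_\ell\Psi_\ell$.*

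### The Juhl transform

Let $n\ge3$, and put
$$Q(\zeta)=\zeta_1^2-\zeta_2^2-\dots-\zeta_n^2,\qquad \Omega_n=\{\eta\in\mathbb R^n:Q(\eta)>0,\ \eta_1>0\},\qquad T_n=\mathbb R^n+i\Omega_n.$$
We identify $T_{n-1}$ with $T_n\cap\{\zeta_n=0\}$. Let $d\mu^n_\lambda=Q(\eta)^{\lambda-n}d\xi\,d\eta$, where $\zeta=\xi+i\eta$. For $\lambda>n-1$, the space $\mathcal H^n_\lambda=\mathcal O(T_n)\cap L^2(\mu^n_\lambda)$ has the reproducing kernel
$$K_\tau(\zeta)=\kappa_n(\lambda)\,Q([\zeta,\tau])^{-\lambda},\qquad \kappa_n(\lambda)=\frac{(\lambda-\frac n2)\,\Gamma(\lambda)}{(2\pi)^n\,\Gamma(\lambda-n+1)}. \tag{2}$$
Powers of $Q$ on $\Omega_n+i\mathbb R^n$ are taken positive on $\Omega_n$. Formula (2) is [FK, Prop. XIII.1.2], written for standard Lebesgue measure. It also holds for $n=2$.

The group $SO_o(2,n)$ acts on $T_n$ by $\gamma\,\widehat\zeta=j(\gamma,\zeta)\,\widehat{\gamma\zeta}$, where
$$\widehat\zeta=\Big(\tfrac{1-Q(\zeta)}2,\ \zeta_1,\ \tfrac{1+Q(\zeta)}2,\ \zeta_2,\dots,\zeta_n\Big).$$
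Its universal cover acts unitarily on $\mathcal H_\lambda^n$ by $\pi_\lambda(\gamma^{-1})f(\zeta)=j(\gamma,\zeta)^{-\lambda}f(\gamma\zeta)$. Let $G'$ be the connected subgroup of the cover corresponding to the subgroup $SO_o(2,n-1)$ that fixes the last coordinate.

Put $\alpha=\lambda-\frac{n-1}2$ and $\Box=\partial_1^2-\partial_2^2-\dots-\partial_{n-1}^2$. The Juhl operator is $D_\ell f=(\mathcal D_\ell f)|_{\zeta_n=0}$, where
$$\mathcal D_\ell=\sum_{0\le k\le \ell/2}\frac{(-1)^k(\alpha)_{\ell-k}}{k!\,(\ell-2k)!}\,(2\partial_n)^{\ell-2k}\,\Box^k .$$
Set
$$N_\ell=\frac{(\alpha-\frac12)\,(\alpha)_\ell\,(2\alpha)_\ell\,(\lambda-n+1)_{\ell+1}}{2\pi\,(\alpha+\ell)\,\ell!},\qquad C_\ell=\kappa_n(\lambda)\,\frac{(2\alpha)_\ell(\lambda)_\ell}{2^\ell\,\ell!}. \tag{3}$$

**Theorem B.** *Let $\lambda>n-1$. The map $f\mapsto(N_\ell^{-1/2}D_\ell f)_\ell$ is a $G'$-equivariant unitary from $\mathcal H^n_\lambda$ onto $\bigoplus_\ell\mathcal H^{n-1}_{\lambda+\ell}$. In particular*
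$$f=\sum_\ell\frac{D_\ell^*D_\ell f}{N_\ell},\qquad\|f\|^2=\sum_\ell\frac{\|D_\ell f\|^2}{N_\ell}.$$
*The adjoint $D_\ell^*$ is continuous, injective and $G'$-equivariant. It is given by the absolutely convergent integral*
$$D_\ell^*g(\zeta)=C_\ell\,\zeta_n^\ell\int_{T_{n-1}}Q([\zeta,\tau])^{-\lambda-\ell}\,g(\tau)\,d\mu^{n-1}_{\lambda+\ell}(\tau).$$

The constants in Theorem A are exactly those of [KP]. The constants (3) correct the values in the arXiv text of [KP] by powers of $2$, as explained in Section 5.

### Earlier proofs

The proof in [KP] passes to an $L^2$-model by the Fourier–Laplace transform and uses the theory of Jacobi and Gegenbauer polynomials there. It also imports three results:

- covariance of the differential operators [KP16];
- their boundedness on Bergman spaces [KP16, I, Thm. 5.13];
- the abstract branching laws [Mo, Re, Ko].

Labriet [L1] reproved $R_\ell^*=r_\ell\Psi_\ell$ by evaluating both operators on reproducing kernels, noting earlier work of Rosengren on such operators. He takes boundedness as known, and evaluates $\Psi_\ell$ by the Laplace transform and Kummer functions. The orthogonal decompositions in [L1, L2] come from orthogonal polynomials.

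Nakahama [N1] obtained Parseval–Plancherel formulas for much more general symmetric pairs by computing inner products on bounded symmetric domains. In [N2] he generalized Theorem A(1) to tube domains, with a proof that avoids the $L^2$-model.

For $SL_2$, covariance and the branching law also have an elementary treatment by lowest weight vectors; see the survey [KP26]. Covariance was derived from reproducing kernels in [PZ, vDP].

### What is new

The theorems are due to Kobayashi and Pevzner. Our contribution is the proof, and specifically two steps.

- **Lemma 1** reads off boundedness, exact norms, orthogonality, completeness and covariance from the action of the operators on the reproducing kernel. It replaces the $L^2$-model, the orthogonality relations and all three imported results, for both transforms at once.
- **Lemma 3** proves the identity [KP, Thm. 3.11] by a direct induction. The proof in [KP] uses boundedness of $D_\ell$ and the irreducibility and inequivalence of the target representations.

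Several ideas are borrowed. Filtering by order of vanishing along a submanifold is classical [JV], and it is used for higher order Hankel forms and reproducing kernel spaces in [FR], following [JP]. The binomial computation (8) is in [L1, §3.1]. Lemma 2 is the classical Möbius substitution in Euler's beta integral. We prove all of these steps below. The only facts we quote are the standard descriptions of the individual spaces given above: the kernels (1) and (2), and the unitary group actions.

## 2. A triangular Gram matrix

Let $X\subset\mathbb C^n$ be a connected open set, $s$ a nonzero linear form, and $Y=X\cap\{s=0\}\ne\emptyset$. Let $H\subset\mathcal O(X)$ and $H_\ell\subset\mathcal O(Y)$ be nonzero Hilbert spaces in which norm convergence implies locally uniform convergence. Write $K_x\in H$ and $K_{\ell,y}\in H_\ell$ for their reproducing kernels. Inner products are linear in the first variable.

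In this section, $D_\ell:\mathcal O(X)\to\mathcal O(Y)$ is any holomorphic differential operator of order $\ell$ with constant coefficients, followed by restriction to $Y$. By Leibniz's rule, for $h\in\mathcal O(X)$,
$$D_\ell(s^mh)=0\quad(m>\ell),\qquad D_\ell(s^\ell h)=p_\ell\,h|_Y, \tag{4}$$
where $p_\ell$ is the constant $D_\ell(s^\ell)$.

By Cauchy's estimates, $f\mapsto D_\ell f(y)$ is a continuous functional on $H$. Let $e_{\ell,y}\in H$ represent it. Then
$$\langle f,e_{\ell,y}\rangle=D_\ell f(y),\qquad e_{\ell,y}(x)=\overline{D_\ell K_x(y)}. \tag{5}$$

**Lemma 1.** *Suppose that there are numbers $N_\ell>0$ such that, for all $\ell$ and $y$,*
$$e_{\ell,y}\in s^\ell\mathcal O(X)\qquad\text{and}\qquad D_\ell e_{\ell,y}=N_\ell K_{\ell,y}.$$

*(i) The map $f\mapsto(N_\ell^{-1/2}D_\ell f)_\ell$ is unitary from $H$ onto $\bigoplus H_\ell$. Its inverse is $(g_\ell)\mapsto\sum N_\ell^{-1/2}D_\ell^*g_\ell$, and $D_\ell^*K_{\ell,y}=e_{\ell,y}$.*

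*(ii) Let $Uf=J\cdot(f\circ\varphi)$ be unitary on $H$, where $\varphi$ is an automorphism of $X$, $s\circ\varphi=\sigma s$, and $J,\sigma\in\mathcal O(X)$ have no zeros. Then*
$$D_\ell Uf=(J\sigma^\ell)|_Y\cdot(D_\ell f)\circ\varphi\qquad(f\in H).$$

*Proof.* (i) Consider the Gram matrix
$$\langle e_{m,y'},e_{\ell,y}\rangle=D_\ell e_{m,y'}(y).$$
It vanishes for $m>\ell$ by (4), and hence for $m<\ell$ by Hermitian symmetry. For $m=\ell$ it equals $N_\ell\langle K_{\ell,y'},K_{\ell,y}\rangle$.

The kernels span a dense subspace of $\bigoplus H_\ell$, so $K_{\ell,y}\mapsto N_\ell^{-1/2}e_{\ell,y}$ extends to a linear isometry $W:\bigoplus H_\ell\to H$. Its adjoint is the map in the statement, because
$$(W^*f)_\ell(y)=\langle f,WK_{\ell,y}\rangle=N_\ell^{-1/2}D_\ell f(y).$$

A nonzero $f\in H$ vanishes to finite order along $Y$, so $f=s^\ell h$ for some $\ell$, with $h|_Y\not\equiv0$. The hypothesis and (4) force $p_\ell\ne0$, so $D_\ell f=p_\ell h|_Y\ne0$. Thus $W^*$ is injective, and the isometry $W$ is onto.

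(ii) The closed subspace $V=H\cap s^\ell\mathcal O(X)$ satisfies $UV=V$, so $UV^\perp=V^\perp$. For $f=s^\ell h\in V$ we have $Uf=s^\ell J\sigma^\ell\,(h\circ\varphi)$, and the identity follows from (4). For $f\in V^\perp$ both sides vanish by (5), since every $e_{\ell,y}$ lies in $V$. ∎

## 3. Proof of Theorem A

Let $Mg(z,w)$ denote the integral in the definition of $\Psi_\ell$, so that $\Psi_\ell g=\frac{(z-w)^\ell}{\ell!}Mg$.

**Lemma 2.** *Let $\operatorname{Re}A,\operatorname{Re}B>0$. Let $L,j$ be affine functions such that $j$ has no zero on $\Pi$ and $\varphi=L/j$ maps $\Pi$ into $\Pi$. Fix a branch of $\log j$. Then for $g\in\mathcal O(\Pi)$,*
$$M\big(j^{-\nu}\cdot(g\circ\varphi)\big)(z,w)=j(z)^{-A}j(w)^{-B}\,Mg\big(\varphi(z),\varphi(w)\big).$$

*Proof.* Fix $w$. Both sides are holomorphic in $z$, so we may assume that $j(z)/j(w)>0$, since this holds on a line segment through $w$.

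Put $x=tz+(1-t)w$. Then $j(x)=tj(z)+(1-t)j(w)$ has constant argument for $0\le t\le1$. So $\theta=t\,j(z)/j(x)$ is a real change of variable on $[0,1]$, and
$$1-\theta=\frac{(1-t)j(w)}{j(x)},\qquad \frac{d\theta}{\theta(1-\theta)}=\frac{dt}{t(1-t)},\qquad\varphi(x)=\theta\varphi(z)+(1-\theta)\varphi(w).$$
This substitution turns the left side into the right side. ∎

For an element of $\widetilde{SL}(2,\mathbb R)$ we have
$$\varphi(z)-\varphi(w)=\frac{z-w}{j(z)j(w)}. \tag{6}$$
So multiplying the identity of Lemma 2 by $(z-w)^\ell/\ell!$ proves part 1 of Theorem A.

For part 2, let $a,b>1$. We apply Lemma 1 to the operators $R_\ell$, with
$$X=\Pi\times\Pi,\qquad s=z-w,\qquad H=\mathcal H_a\widehat\otimes\mathcal H_b,\qquad H_\ell=\mathcal H_{a+b+2\ell}.$$

**The vectors $e_{\ell,u}$.** Lemma 2 with $g=1$, $j=[\,\cdot\,,u]$ and $\varphi\equiv i$ gives
$$\Psi_\ell\big([\,\cdot\,,u]^{-\nu}\big)(z,w)=\frac{\Gamma(A)\Gamma(B)}{\Gamma(\nu)\,\ell!}\,\frac{(z-w)^\ell}{[z,u]^A[w,u]^B}. \tag{7}$$

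Next, we have $\partial_u^k[u,z]^{-a}=(i/2)^k(a)_k[u,z]^{-a-k}$, together with
$$(a)_{\ell-k}(a+\ell-k)_k=(a)_\ell,\qquad (b)_k(b+k)_{\ell-k}=(b)_\ell.$$
The binomial theorem therefore gives
$$\begin{aligned}R_\ell\big([\,\cdot\,,z]^{-a}\otimes[\,\cdot\,,w]^{-b}\big)(u)&=\frac{(i/2)^\ell(a)_\ell(b)_\ell}{\ell!\,[u,z]^a[u,w]^b}\Big(\frac1{[u,z]}-\frac1{[u,w]}\Big)^\ell\\ &=\frac{(a)_\ell(b)_\ell}{4^\ell\,\ell!}\,\frac{(\bar z-\bar w)^\ell}{[u,z]^A[u,w]^B}.\end{aligned} \tag{8}$$

The complex conjugate of (8) is (7) multiplied by $\Gamma(\nu)/(4^\ell\Gamma(a)\Gamma(b))$. Inserting the constants from (1) and using (5), we get
$$e_{\ell,u}=\frac{(a-1)(b-1)}{4\pi(\nu-1)}\cdot\frac{\Gamma(\nu)}{4^\ell\Gamma(a)\Gamma(b)}\;\Psi_\ell K_u^\nu=r_\ell\,\Psi_\ell K^\nu_u . \tag{9}$$
In particular, $e_{\ell,u}$ is divisible by $(z-w)^\ell$.

**The diagonal entries.** By Vandermonde's identity,
$$\frac{p_\ell}{\ell!}=\sum_{k=0}^\ell\binom{A-1}{k}\binom{B-1}{\ell-k}=\binom{\nu-2}{\ell}.$$
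So (4) gives, for every $g\in\mathcal O(\Pi)$,
$$R_\ell\Psi_\ell g(u)=\binom{\nu-2}{\ell}Mg(u,u)=\binom{\nu-2}{\ell}\frac{\Gamma(A)\Gamma(B)}{\Gamma(\nu)}\,g(u)=c_\ell\,g(u).$$
With (9), this yields $R_\ell e_{\ell,u}=r_\ell c_\ell K^\nu_u$. Hence Lemma 1 applies with the constants $r_\ell c_\ell>0$.

**Conclusion.** By Lemma 1(i) and (9), the operators $R_\ell^*$ and $r_\ell\Psi_\ell$ agree on the kernels $K_u^\nu$. Both are continuous from $\mathcal H_\nu$ to $\mathcal O(\Pi\times\Pi)$, so they are equal. Lemma 1(i) now says that
$$f\mapsto\big((r_\ell c_\ell)^{-1/2}R_\ell f\big)_\ell\qquad\text{and}\qquad(g_\ell)\mapsto\sum_\ell(r_\ell/c_\ell)^{1/2}\,\Psi_\ell g_\ell$$
are mutually inverse unitaries between $H$ and the unweighted sum $\bigoplus H_\ell$. The second is equivariant by part 1, and hence so is the first. Absorbing the scalar factors into the weights gives every assertion of part 2. ∎

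## 4. Proof of Theorem B

**Lemma 3.** *On $\Omega_n+i\mathbb R^n$, put $v_\ell=(\lambda)_\ell\,(2\zeta_n)^\ell\,Q^{-\lambda-\ell}$. Then*
$$\mathcal D_\ell\,Q^{-\lambda}=\frac{(2\alpha)_\ell}{\ell!}\,v_\ell .$$

*Proof.* By the binomial series, $\sum_\ell\mathcal D_\ell t^\ell=(1-2t\partial_n+t^2\Box)^{-\alpha}$ as a formal power series in $t$. Differentiating in $t$ gives the usual recurrence
$$(\ell+1)\mathcal D_{\ell+1}=2(\alpha+\ell)\,\partial_n\mathcal D_\ell-(2\alpha+\ell-1)\,\Box\,\mathcal D_{\ell-1}.$$
The chain rule gives
$$\partial_nF(Q)=-2\zeta_nF'(Q),\qquad \Box F(Q)=2(n-1)F'(Q)+4(Q+\zeta_n^2)F''(Q).$$
Hence, for $\ell\ge1$,
$$\partial_nv_\ell=v_{\ell+1}+\ell\,\frac{v_\ell}{\zeta_n},\qquad \Box v_{\ell-1}=v_{\ell+1}+2(\alpha+\ell)\,\frac{v_\ell}{\zeta_n}.$$

The lemma holds for $\mathcal D_0=1$ and $\mathcal D_1=2\alpha\partial_n$. If it holds for $\ell-1$ and $\ell$, then
$$(\ell+1)\mathcal D_{\ell+1}Q^{-\lambda}=\frac{(2\alpha)_\ell}{\ell!}\big(2(\alpha+\ell)\,\partial_nv_\ell-\ell\,\Box v_{\ell-1}\big)=\frac{(2\alpha)_{\ell+1}}{\ell!}\,v_{\ell+1},$$
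because the terms $v_\ell/\zeta_n$ cancel. ∎

We apply Lemma 1 with
$$X=T_n,\qquad s=\zeta_n,\qquad H=\mathcal H^n_\lambda,\qquad H_\ell=\mathcal H^{n-1}_{\lambda+\ell}.$$
For $\tau\in T_{n-1}$, twice the last coordinate of $[\tau,\zeta]$ is $i\bar\zeta_n$. Since $\mathcal D_\ell$ is homogeneous of order $\ell$, formula (2) and Lemma 3 give
$$D_\ell K_\zeta(\tau)=\kappa_n(\lambda)\,\frac{(2\alpha)_\ell(\lambda)_\ell}{\ell!}\Big(\frac{i\bar\zeta_n}{2i}\Big)^{\ell}Q([\tau,\zeta])^{-\lambda-\ell}.$$
By (5), therefore,
$$e_{\ell,\tau}(\zeta)=C_\ell\,\zeta_n^\ell\,Q([\zeta,\tau])^{-\lambda-\ell}. \tag{10}$$

This is divisible by $\zeta_n^\ell$. Here $p_\ell=2^\ell(\alpha)_\ell$, so (4) and formula (2) for $T_{n-1}$ give
$$D_\ell e_{\ell,\tau}=\frac{2^\ell(\alpha)_\ell\,C_\ell}{\kappa_{n-1}(\lambda+\ell)}\,K_{\ell,\tau}.$$
The coefficient is the positive number $N_\ell$ of (3), because
$$\frac{(\lambda)_\ell\,\kappa_n(\lambda)}{\kappa_{n-1}(\lambda+\ell)}=\frac{(\alpha-\frac12)\,(\lambda-n+1)_{\ell+1}}{2\pi\,(\alpha+\ell)}.$$
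Lemma 1(i) now gives the unitarity, the inversion formula and the Plancherel formula. It also shows that $N_\ell^{-1/2}D_\ell^*$ is an isometry.

An element $\gamma\in G'$ fixes the last coordinate of $\widehat\zeta$, so $(\gamma\zeta)_n=\zeta_n/j(\gamma,\zeta)$. Lemma 1(ii), with $J=j^{-\lambda}$ and $\sigma=j^{-1}$, shows that $D_\ell$ intertwines the actions of $G'$ on $\mathcal H^n_\lambda$ and $\mathcal H^{n-1}_{\lambda+\ell}$. Both actions are unitary, so $D_\ell^*$ intertwines them too.

Finally,
$$D_\ell^*g(\zeta)=\langle g,D_\ell K_\zeta\rangle=\int_{T_{n-1}}g(\tau)\,e_{\ell,\tau}(\zeta)\,d\mu_{\lambda+\ell}^{n-1}(\tau).$$
The integral converges absolutely by the Cauchy–Schwarz inequality, since $D_\ell K_\zeta\in H_\ell$. Inserting (10) completes the proof. ∎

## 5. The constants in Theorem B

This section only compares constants and is not used in the proofs.

In [KP] the number $N_\ell$ appears as a product $r_\ell(\lambda)c_\ell(\lambda)$. By Legendre's duplication formula, our $N_\ell$ is this product with
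$$c_\ell(\lambda)=\frac{\pi\,2^{1-2\alpha}\,\Gamma(2\alpha+\ell)}{\ell!\,(\alpha+\ell)\,\Gamma(\alpha)^2},\qquad r_\ell(\lambda)=\frac{\Gamma(\alpha+\ell)\,\Gamma(\lambda+\ell-n+2)}{2\pi^{3/2}\,\Gamma(\lambda-\frac n2)\,\Gamma(\lambda-n+1)}.$$
This $c_\ell(\lambda)$ is the one in [KP]. There are two differences from the arXiv text.

- Its $r_\ell(\lambda)$ has $(2\pi)^{3/2}2^{2\ell+1}$ in place of $2\pi^{3/2}$.
- Its integral kernel is written with $Q(\zeta-\bar\tau)$. In that form, with a suitable branch, our constant is $(2/i)^{2\lambda+2\ell}C_\ell$. This is $2^n$ times the printed constant $C$.

Both differences come from a normalization. The Bergman and Fourier–Laplace constants that [KP] quotes from [FK] refer to the trace form $2\sum x_ky_k$ and its measure $2^nd\xi\,d\eta$. The computations in [KP] use $\sum x_ky_k$ and $d\xi\,d\eta$.

The case $n=2$ gives a check. With $z=\zeta_1+\zeta_2$ and $w=\zeta_1-\zeta_2$, the space $\mathcal H^2_\lambda$ is $\mathcal H_\lambda\widehat\otimes\mathcal H_\lambda$ with the squared norm divided by $4$. Also $D_0=R_0$ and $D_1=\frac{2\lambda-1}{\lambda}R_1$. Theorem A therefore gives
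$$\|D_0\|^2=\frac{(\lambda-1)^2}{\pi(2\lambda-1)},\qquad \|D_1\|^2=\frac{\lambda(\lambda-1)^2(2\lambda-1)^2}{2\pi(2\lambda+1)}.$$
These are the values of $N_0$ and $N_1$ given by (3) at $n=2$.
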